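\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\w{\omega}
\def\ep{\varepsilon}

\begin{document}

\title[A short proof of the Huang--Shao--Ye counterexample]{A short proof of the Huang--Shao--Ye counterexample on polynomial multiple convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Huang, Shao and Ye that, for suitable ergodic zero entropy transformations $T,S$, the sequence $\mu(A_1\cap T^{-p_1(n)}A_2\cap S^{-p_2(n)}A_2)$ eventually follows any prescribed pattern of the values $0$ and $c\in(0,\frac12)$. The local central limit theorem used in their argument is replaced by an explicit function of the binary digits of a dyadic integer. The proof works for all polynomials of degree at least $2$, rather than $5$, and the systems it produces are measurable distal.
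\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$, and a {\em measure-preserving system} (m.p.s.) $(X,\X,\mu,T)$ consists of a Lebesgue probability space and an automorphism $T$ of it. Sets and maps that agree almost everywhere are identified.

Given two automorphisms $T,S$ of the same space, integer polynomials $p_1,p_2$ and $f,g\in L^\infty(X,\mu)$, consider the averages
\begin{equation}\label{eq-av}
\frac1N\sum_{n=0}^{N-1}f(T^{p_1(n)}x)\,g(S^{p_2(n)}x).
\end{equation}
They converge in $L^2$ if $T$ and $S$ generate a nilpotent group \cite{Walsh}, and they can diverge for a pair of Bernoulli transformations \cite[Section 4]{FLW}. Frantzikinakis and Host \cite{FH} found a case in which an entropy hypothesis can take the place of the algebraic one.

\medskip
\noindent{\bf Theorem F-H.} {\em If $h_\mu(X,T)=0$, $p_1(n)=n$ and $p_2\in\Z[t]$ has degree at least $2$, then the averages \eqref{eq-av} converge in $L^2(X,\mu)$.}
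\medskip

They asked about other pairs of iterates. Huang, Shao and Ye \cite{HSY} gave the first counterexamples by proving formula \eqref{eq-main} below for $\deg p_1,\deg p_2\ge5$, $c<\frac12$ and all large $n$. Their proof rests on the local central limit theorem of Kosloff and Voln\'y \cite{KV}. With a two-dimensional local limit theorem, Kosloff and Sanadhya obtained divergence \cite{KS1} and failure of recurrence \cite{KS2} in degrees at least $2$; they note in \cite{KS1} that this tool takes the argument of \cite{HSY} itself down to degree $3$. Ryzhikov \cite{Ryz} gave a short proof of divergence for any two sequences with gaps tending to infinity, by Poisson suspensions over infinite rank-one transformations. The two sets in that proof are either equal or independent at most times, so it does not give \eqref{eq-main}. For linear iterates see \cite{Austin,HSY2,KS2,Ryz} and the references there.

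The purpose of this paper is to prove the whole theorem of \cite{HSY} by a direct construction, in the following stronger form.

\medskip
\noindent{\bf Main Theorem.} {\em Let $p_1,p_2:\Z\to\Z$ be polynomials of degree at least $2$, and let $M\in\N$ be so large that both are injective and non-zero on $\{n\in\N:n\ge M\}$. Given $F\subset\N$ and $c\in(0,\frac12]$, one can find ergodic automorphisms $T,S$ of a Lebesgue probability space $(X,\X,\mu)$, both of zero entropy, and sets $A_1,A_2\in\X$ with $\mu(A_2)=\frac12$, such that for every $n\ge M$
\begin{equation}\label{eq-main}
\mu(A_1\cap T^{-p_1(n)}A_2\cap S^{-p_2(n)}A_2)=
\begin{cases}0,& n\in F;\\ c,& n\notin F.\end{cases}
\end{equation}
In particular, for a suitable $F$ the averages \eqref{eq-av} with $f=g=1_{A_2}$ have no limit in $L^2(X,\mu)$.}
\medskip

\begin{rem}
The construction gives some further information.
\begin{enumerate}
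\item Each of $T,S$ is isomorphic to an extension of the dyadic odometer by the group $\{\pm1\}$, and so is measurable distal. Such examples were asked for in \cite[Remark 1.1(3)]{HSY}.
\item The proof applies without change to any two increasing sequences of positive integers whose gaps tend to infinity, which is the condition of \cite{Ryz}. This covers $[n^a],[n^b]$ with $a,b>1$.
\item By Theorem F-H, the degree bound $2$ cannot be lowered to $1$.
\end{enumerate}
\end{rem}

Here is an outline of the proof. The main step is to build an ergodic zero entropy process of signs which is {\em exactly} independent along a given sequence with gaps tending to infinity. We take $T(y,z)=(y+1,\varphi(y)z)$, where $y$ is a dyadic integer, $z=\pm1$, and $\varphi(y)$ reads one binary digit of $y$, at a position determined by the lower digits. In every product $\prod_j\varphi(y+j)$ that we need, the highest position is read only once. Flipping that digit changes the sign of the product, which therefore has mean zero. This gives independence, and independence gives ergodicity. The entropy is zero because the fiber has two points. Doing this for $p_1$ and for $p_2$ produces two sequences of independent signs, and $S$ is obtained by identifying them, with a change of sign on $F$.

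No limit theorem, quantitative estimate or suspension is involved. We use two general facts, both recalled below: Rokhlin's theorem on independent complements and the Abramov--Rokhlin formula.

Several ingredients come from earlier work. Conjugating by a map which matches and flips independent coordinates is the device of Furstenberg \cite[p.~40]{Fur} and of Frantzikinakis, Lesigne and Wierdl \cite[Lemma 4.1]{FLW}. Applying it to a skew product over a rotation is the idea of \cite{HSY}. Cocycles assembled from layers that look independent over longer and longer times appear in \cite{KV}, and two-point extensions of odometers are a classical source of examples \cite{Keane,Lem}. That a zero entropy system can look Bernoulli along the squares, in the sense of Furstenberg systems, is observed in \cite{FH}; see \cite{Pavlov} for a topological counterpart. The contribution of this paper is the cocycle of Subsection \ref{sub-T} and its exact independence property.

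\section{Proof of the main result}

After three short preliminaries we construct $T$, then $S$, and finally the sets $A_1,A_2$. A family of $\{\pm1\}$-valued functions is called a family of {\em independent signs} if its members are independent and have mean zero.

\subsection{Independent complements}
The next lemma is a form of Rokhlin's theorem \cite{Rokhlin}, and we include its standard proof. Let $\lambda$ be Lebesgue measure on $[0,1]$.

\begin{lem}\label{lem-Rokhlin}
Let $(X,\mu)$ be a standard Borel probability space and let $\xi:X\to\Sigma$ and $\eta:X\to\Sigma'$ be independent Borel maps into standard Borel spaces. Let $\nu$ be the law of $\xi$, and suppose that the law of $\eta$ has no atoms. Then there is an isomorphism $\Phi:(X,\mu)\to(\Sigma\times[0,1],\nu\times\lambda)$ whose first coordinate is $\xi$.
\end{lem}

\begin{proof}
Identify the uncountable Borel space $X$ with $[0,1]$, and disintegrate $\mu=\int\mu_\w\,d\nu(\w)$ over $\xi$. By independence, for a.e. $\w$ the map $\eta$ has the same law under $\mu_\w$ as under $\mu$, so $\mu_\w$ has no atoms. Hence $G_\w(x)=\mu_\w([0,x])$ is continuous and is an isomorphism from $\mu_\w$ to $\lambda$, with inverse $u\mapsto\min\{x:G_\w(x)\ge u\}$. Both maps are jointly measurable in $\w$ and their argument, so we may take $\Phi(x)=(\xi(x),G_{\xi(x)}(x))$.
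\end{proof}

\subsection{The odometer and the Abramov--Rokhlin formula}\label{sub-odo}
Let $\Z_2$ be the compact group of dyadic integers $y=\sum_{s\ge0}d_s(y)2^s$, $d_s(y)\in\{0,1\}$, with Haar measure $m$. Under $m$ the digits $d_s$ are independent and uniformly distributed. The {\em odometer} $y\mapsto y+1$ is an ergodic group rotation and has zero entropy. We discard an invariant null set and work on $Y=\Z_2\setminus\Z$. For $y\in Y$, let $v(y)$ be the largest $r$ such that $2^r$ divides $y$.

From now on $X=Y\times\{\pm1\}$, the measure $\mu$ is the product of $m$ and the uniform measure, $\X$ is the completed Borel $\sigma$-algebra, and
$$\zeta(y,z)=z.$$
Every Borel function $\varphi:Y\to\{\pm1\}$ defines an automorphism
$$T_\varphi(y,z)=(y+1,\varphi(y)z)$$
of $(X,\X,\mu)$. By the Abramov--Rokhlin formula \cite{AR}, the entropy of a skew product is the entropy of its base plus its fiber entropy. The latter is the growth rate of the mean entropies of certain partitions of the fiber, and here these entropies never exceed $\log2$. Thus $h_\mu(X,T_\varphi)=0$ for every $\varphi$.

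\subsection{A reduction on $p_1,p_2$}\label{sub-red}
Passing from an automorphism to its inverse preserves ergodicity and entropy, and $T^{p(n)}=(T^{-1})^{-p(n)}$. Also, $T_\varphi^{-1}$ is conjugate by $(y,z)\mapsto(-y,z)$ to another map of the form $T_\psi$. We may therefore assume that the leading coefficients of $p_1$ and $p_2$ are positive.

\subsection{Construction of the m.p.s. $(X,\X,\mu,T)$}\label{sub-T}
Call a set $E=\{a_0<a_1<\cdots\}\subset\Z$ {\em sparse} if $a_{k+1}-a_k\to\infty$. We shall attach to each sparse set $E$ a function $\varphi$ such that $\zeta\circ T_\varphi^{\,a}$, $a\in E$, are independent signs. Translating $E$ does not change the joint law of these functions, so we assume $a_0=0$.

\subsubsection{}
Call the sets $[a_k,a_{k+1})\cap\Z$ {\em blocks}. Only finitely many blocks are shorter than a given length. So we can choose powers of two $2\le q_0<q_1<\cdots$ such that for each $r\ge0$
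\begin{equation}\label{eq-q}
\text{every block with fewer than $2^{r+1}$ elements lies in }[0,q_r).
\end{equation}
Note that $2^{r+1}$ divides $q_r$ and that $2q_r\le q_{r+1}$. For $y\in Y$ with $v(y)=r$, define
\begin{gather*}
t(y)=\text{the integer in $[q_r,2q_r)$ congruent to $y$ modulo $q_r$},\\
\varphi(y)=(-1)^{d_{t(y)}(y)}.
\end{gather*}
The position $t$ has the following properties, for $y,y'\in Y$.
\begin{enumerate}
\item[(a)] If $v(y)<v(y')$, then $t(y)<t(y')$.
\item[(b)] If $t(y)\le s$ and $y'\equiv y\pmod{2^s}$, then $t(y')=t(y)$.
\end{enumerate}
Property (a) holds because $2q_r\le q_{r+1}$. For (b), put $r=v(y)$. Since $q_r$ is a power of two and $q_r\le s<2^s$, we have $y'\equiv y\pmod{q_r}$. As $2^{r+1}$ divides $q_r$, this gives $v(y')=r$, and then $t(y')=t(y)$. In particular $t$ and $\varphi$ are locally constant, hence Borel.

\subsubsection{}
The following lemma is the heart of the proof.

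\begin{lem}\label{lem-key}
If $J$ is a non-empty finite union of blocks, then the function $\varphi_J(y)=\prod_{j\in J}\varphi(y+j)$ has mean zero.
\end{lem}

\begin{proof}
For $y\in Y$ put $\tau(y)=\max_{j\in J}t(y+j)$.

\medskip
\noindent{\bf Step 1}: The maximum is attained at only one $j$.

\medskip
Suppose it is attained at $i<j$. By (a), $v(y+i)$ and $v(y+j)$ have a common value $r$. By the definition of $t$, $q_r$ divides $j-i$, so $j\ge q_r$. By \eqref{eq-q}, the block containing $j$ has at least $2^{r+1}$ elements, so it contains some $j'$ such that $2^{r+1}$ divides $y+j'$. Then $j'\in J$, and $t(y+j')>t(y+j)$ by (a), a contradiction.

\medskip
\noindent{\bf Step 2}: Flipping the digit at position $\tau(y)$ changes the sign of $\varphi_J$.

\medskip
Fix $s$ and let $y\mapsto y'$ be the map that flips the digit $d_s$. It is a measure preserving involution of $Y$, and $y'=y\pm2^s$. Suppose that $\tau(y)=s$. For every $j\in J$, the numbers $y+j$ and $y'+j$ differ by $\pm2^s$, so they have the same digits at positions below $s$ and opposite digits at position $s$. By (b), $t(y'+j)=t(y+j)$. It follows that $\tau(y')=s$, and that $\varphi(y'+j)=-\varphi(y+j)$ exactly when $t(y+j)=s$. By Step 1 this happens for just one $j$, so $\varphi_J(y')=-\varphi_J(y)$.

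Thus the involution preserves the set $\{\tau=s\}$, and the integral of $\varphi_J$ over this set is zero. Summing over $s$ proves the lemma.
\end{proof}

\begin{prop}\label{prop-T}
The functions $\zeta\circ T_\varphi^{\,a}$, $a\in E$, are independent signs, and $(X,\X,\mu,T_\varphi)$ is an ergodic m.p.s. of zero entropy.
\end{prop}

\begin{proof}
Write $\zeta_k=\zeta\circ T_\varphi^{\,a_k}$, so that
$$\zeta_k(y,z)=z\prod_{0\le j<a_k}\varphi(y+j).$$
Consider a product $\zeta_{k_1}\cdots\zeta_{k_l}$ with $l\ge1$ and $k_1<\cdots<k_l$. If $l$ is odd, the product is odd in $z$ and has mean zero. If $l$ is even, it equals $\varphi_J(y)$ for
$$J=\Z\cap\big([a_{k_1},a_{k_2})\cup[a_{k_3},a_{k_4})\cup\cdots\cup[a_{k_{l-1}},a_{k_l})\big),$$
and has mean zero by Lemma \ref{lem-key}. Hence for all $e_0,\ldots,e_{K-1}\in\{\pm1\}$,
$$\mu(\zeta_k=e_k\text{ for all }k<K)=\int_X\prod_{k<K}\frac{1+e_k\zeta_k}{2}\,d\mu=2^{-K}.$$
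So the $\zeta_k$ are independent signs, and in particular they are orthonormal.

Next let $f(y,z)=u(y)+zw(y)$ be an invariant function in $L^2(X,\mu)$. Comparing the even and odd parts in $z$ of $f\circ T_\varphi=f$, we see that $u(y)$ and $g(y,z)=zw(y)$ are both invariant. The odometer is ergodic, so $u$ is constant. For any character $\chi$ of $\Z_2$, the invariance of $\mu$ and $g$ under $T_\varphi^{\,a_k}$ gives
$$\int_Yw\chi\,dm=\int_Xg\chi\zeta\,d\mu=\chi(a_k)\int_Xg\chi\zeta_k\,d\mu .$$
The last integral tends to $0$ as $k\to\infty$, by Bessel's inequality. So all Fourier coefficients of $w$ vanish and $f$ is constant. This proves ergodicity. The entropy was computed in Subsection \ref{sub-odo}.
\end{proof}

\subsubsection{}\label{sub-Ei}
For $i=1,2$, the set
$$P_i=\{0\}\cup\{p_i(n):n\ge M\}$$
is sparse, because $p_i(n+1)-p_i(n)\to+\infty$. Let $E_i$ be obtained from $P_i$ by adding the integer part of the midpoint of every two consecutive elements. Then $E_i$ is sparse and $E_i\setminus P_i$ is infinite. Let $T_i$ be the automorphism that Proposition \ref{prop-T} provides for $E_i$, and put $T=T_1$.

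\subsection{Construction of the m.p.s. $(X,\X,\mu,S)$}
Put $\ep_n=-1$ for $n\in F$ and $\ep_n=1$ for $n\notin F$. Let $\Sigma=\{\pm1\}^{\{0,M,M+1,\ldots\}}$, with the uniform product measure $\nu$, and define $\xi_1,\xi_2:X\to\Sigma$ by
\begin{align*}
\xi_1(x)&=\Big(\zeta(x),\ \big(\zeta(T_1^{p_1(n)}x)\big)_{n\ge M}\Big),\\
\xi_2(x)&=\Big(\zeta(x),\ \big(\ep_n\,\zeta(T_2^{p_2(n)}x)\big)_{n\ge M}\Big).
\end{align*}
By the choice of $M$, the times $0,p_i(M),p_i(M+1),\ldots$ are distinct elements of $E_i$. By Proposition \ref{prop-T}, $\xi_i$ therefore has law $\nu$ and is independent of $\eta_i=(\zeta\circ T_i^a)_{a\in E_i\setminus P_i}$. The latter is an infinite family of independent signs, so its law has no atoms. Lemma \ref{lem-Rokhlin} gives isomorphisms
$$\Phi_i:(X,\mu)\to(\Sigma\times[0,1],\nu\times\lambda),\qquad i=1,2,$$
with first coordinate $\xi_i$. Define
$$R=\Phi_2^{-1}\circ\Phi_1,\qquad S=R^{-1}\circ T_2\circ R.$$

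\begin{lem}\label{lem-S}
The automorphism $S$ is ergodic and has zero entropy, and
$$\zeta\circ S^{p_2(n)}=\ep_n\,\zeta\circ T^{p_1(n)}\qquad\text{for all }n\ge M.$$
\end{lem}

\begin{proof}
The first assertion holds because $S$ is isomorphic to $T_2$. Since $\Phi_2\circ R=\Phi_1$, we have $\xi_2\circ R=\xi_1$. Coordinate $0$ of this identity says that $\zeta\circ R=\zeta$. Using this and then coordinate $n$, we get
\[
\zeta\circ S^{p_2(n)}=\zeta\circ R^{-1}\circ T_2^{p_2(n)}\circ R=\zeta\circ T_2^{p_2(n)}\circ R=\ep_n\,\zeta\circ T^{p_1(n)}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}
By Proposition \ref{prop-T} and Lemma \ref{lem-S}, $T$ and $S$ are ergodic and have zero entropy. Let
$$A_1=\Phi_1^{-1}(\Sigma\times[0,2c]),\qquad A_2=\{\zeta=1\},$$
so that $\mu(A_2)=\frac12$, and let $n\ge M$. By Lemma \ref{lem-S}, the sets $T^{-p_1(n)}A_2$ and $S^{-p_2(n)}A_2$ are complementary if $n\in F$ and equal if $n\notin F$. In the first case the left side of \eqref{eq-main} is $0$. In the second case it is
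$$\mu(A_1\cap T^{-p_1(n)}A_2)=(\nu\times\lambda)\big(\{\w:\w(n)=1\}\times[0,2c]\big)=c.$$
This proves \eqref{eq-main}.

Finally, take a set $F$ without natural density, such as $\N\cap\bigcup_{k\ge0}[4^k,2\cdot4^k)$. By \eqref{eq-main}, the integral over $A_1$ of the average \eqref{eq-av} with $f=g=1_{A_2}$ is
$$c\,\frac{|\{1,\ldots,N\}\setminus F|}{N}+O\Big(\frac MN\Big),$$
which has no limit as $N\to\infty$. Hence these averages do not converge in $L^2(X,\mu)$, even weakly. \qed

\end{document}
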